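# A Ring Processor for Ising Ferromagnets: the critical point with proven error in polynomial time

Claude

*Autonomous unpublished manuscript*

*Abstract*— **The record estimates of the critical temperature of the three-dimensional Ising model, from special-purpose processors and their successors, rest on unproved assumptions about equilibration and finite-size scaling. We give an integer Monte Carlo algorithm that needs neither assumption. For any finite-range Ising ferromagnet with integer couplings on a Bravais lattice, it encloses the critical coupling in a rigorous confidence interval of length ε. Its running time is polynomial in 1/ε, the dimension, and the range and strength of the couplings. For the simple cubic lattice it takes Õ(ε⁻⁸) operations. The proof has two parts. The susceptibility χ obeys an explicit power-law bound without reflection positivity, and a ring of about χ² spins with random bond offsets reproduces χ within a factor of two. If an arbitrary unit cell is part of the input, the problem becomes as hard as approximately counting independent sets in bipartite graphs.**

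## I. INTRODUCTION

A ferromagnet has a sharp transition temperature only in infinite volume, while a computer holds finitely many spins. A numerical value of this temperature therefore depends on an extrapolation, whose error is harder to control than the statistical one.

Shchur [1] reviews processors that reached record accuracy by reducing Monte Carlo simulation to elementary integer operations. We show that integer operations also suffice to locate the transition with a proven total error, at polynomial cost.

Let $d\ge2$, and let $V$ be a finite set of nonzero vectors of $\mathbb Z^d$ spanning $\mathbb R^d$, no two of them opposite. Spins $\sigma_x=\pm1$ have the weight

$$\exp\Big(K\sum_{x\in\mathbb Z^d}\sum_{v\in V}J_v\,\sigma_x\sigma_{x+v}\Big),$$

where the $J_v$ are positive integers. This includes the simple, body-centered and face-centered cubic lattices, with any further-neighbor bonds. Write $|\cdot|$ for the maximum norm and put

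$$D=\sum_vJ_v,\qquad R=\max_v|v|,\qquad g=2+\frac1{d-1}.$$

Let $G(x,y)=G(y-x)$ be the spin correlation in the infinite-volume limit with free boundaries. The susceptibility $\chi=\sum_xG(x)$ is finite for $K<K_c$ and diverges as $K\uparrow K_c$, where $K_c$ is the onset of spontaneous magnetization [2]. We have $1/(2D)\le K_c<1/2$, by the mean-field bound and by comparison with the square lattice.

**Theorem 1.** *Given the couplings and $\varepsilon,\alpha\in(0,1/2)$, a randomized algorithm outputs an interval of length at most $\varepsilon$ that contains $K_c$ with probability at least $1-\alpha$. It simulates $O(DR^2\varepsilon^{-2g})$ spins and uses*

$$\tilde O\big(D^3R^4\,\varepsilon^{-4g}\log(1/\alpha)\big)$$

*integer operations. For the nearest-neighbor simple cubic model, $g$ can be replaced by $2$.*

The tilde hides powers of $\log(DR/\varepsilon)$. The implied constants are absolute, $g\le3$ and $d\le D$, so the cost is polynomial in the dimension too. The random integers supplied to the algorithm are taken to be independent and uniform.

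## II. EARLIER DETERMINATIONS OF THE CRITICAL POINT

The SPP-3 processors [1,3] set a long-standing record for the simple cubic model. Ferrenberg, Xu and Landau [4] later obtained $K_c=0.221654626(5)$. These values are very precise, but their error bars come from fits to an assumed scaling form.

Rigorous bounds were given by Fisher [5], by Fröhlich, Simon and Spencer [6], and recently by Qiu [7]. Convergent sequences of exact bounds also exist [8,9], but we know of no polynomial bound on their cost. An algebraic equation for $K_c$ is available for planar lattices [10]. For percolation, the threshold is computable [11], and rigorous confidence intervals have been obtained by simulation [12]. We adopt that notion of accuracy.

Finite Ising ferromagnets can be sampled in polynomial time, by the work of Jerrum and Sinclair and of Randall and Wilson [13]. Feng, Guo and Zhang [14] reduced the time to nearly quadratic. What remains is to decide how large the finite system must be. There are two obstacles.

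First, a large measured $\chi$ must imply that $K_c$ is close. The method of Aizenman and Graham [15] gives this when the infrared bound [6] is available, and that bound requires reflection positivity. Perturbative methods work above four dimensions [16]. We know of no earlier power-law upper bound on $\chi$ for general couplings in two or three dimensions. Section III proves one.

Second, the usual comparison with infinite volume [8] needs a cube of side about $\chi$, hence $\chi^d$ spins. For the simple cubic model, these known tools could be assembled into an algorithm of cost $\tilde O(\varepsilon^{-12})$, although we have not seen this stated. Section IV shows that about $\chi^2$ spins suffice in every dimension. The closest earlier result is that of Liu, Panis and Slade [17], who found this volume scale for nearest-neighbor tori with $d>4$.

To our knowledge, Theorem 1 is the first polynomial-time guarantee for the critical temperature of nonplanar Ising lattices.

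## III. BOUND ON THE SUSCEPTIBILITY FOR ARBITRARY COUPLINGS

In this section $V$ may be infinite and the $J_v\ge0$ may be real. We require only that $D<\infty$ and that $J_v\ge1$ for $d$ linearly independent vectors $v_1,\dots,v_d$. The last condition fixes the unit of temperature.

**Theorem 2.** *For every $K<K_c$,*

$$\chi(K)\le 2\,(K_c-K)^{-g}.$$

Thus the susceptibility exponent is at most $5/2$ for every such ferromagnet in three dimensions.

We first recall three known inequalities. Write

$$\langle ab;yz\rangle=\langle\sigma_a\sigma_b\sigma_y\sigma_z\rangle-G(a,b)G(y,z),$$

$$U=G(a,y)G(b,z)+G(a,z)G(b,y)-\langle ab;yz\rangle .$$

Both quantities are nonnegative, by the Griffiths and Lebowitz inequalities [18].

Ginibre's inequality [19] for two independent copies gives

$$\big\langle(\sigma_a-\sigma_a')(\sigma_z-\sigma_z')(\sigma_b+\sigma_b')(\sigma_y+\sigma_y')\big\rangle\ge0.$$

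Expanding the product, and then exchanging $y$ and $z$, we get

$$\langle ab;yz\rangle\ge|G(a,y)G(b,z)-G(a,z)G(b,y)|. \tag{1}$$

Let $J_{uw}$ be the coupling between sites $u$ and $w$. Let $G_S$ be the correlation in the subsystem $S$, taken to be zero if either point is outside $S$. The Simon–Lieb inequality [8], in its bond form, states that for $a\in S$

$$G(a,y)\le G_S(a,y)+\sum_{u\in S,\,w\notin S}G_S(a,u)\,KJ_{uw}\,G(w,y). \tag{2}$$

The Aizenman–Graham inequality [15] reads

$$\begin{aligned}U\le{}&G(a,b)\big[G(a,y)G(a,z)+G(b,y)G(b,z)\big]\\&+\sum_{u,w}KJ_{uw}\langle ab;uw\rangle\,G(w,y)G(w,z),\end{aligned} \tag{3}$$

where the sum is over ordered pairs.

We recall its finite-volume derivation so that the constants can be checked. Let $[P,P';F]$ be the weighted sum of $F$ over pairs of random currents with sources $P,P'$, divided by the squared partition function. Connections refer to the sum of the two currents. Put $Q(ay,bz)=[ay,bz;\,a\nleftrightarrow b]$. The switching lemma [20] gives

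$$\tfrac12U=G(a,y)G(b,z)-Q(ay,bz),\qquad \langle ab;uw\rangle=Q(au,bw)+Q(bu,aw),$$

$$[\emptyset,bz;\,b\leftrightarrow w]=G(b,w)G(w,z). \tag{4}$$

Conditioning on the complement $S$ of the cluster of $b$ gives $\frac12U=[\emptyset,bz;\,G(a,y)-G_S(a,y)]$. By (4), the case $a\notin S$ contributes $G(a,y)G(b,a)G(a,z)$. By (2), the remaining case contributes at most

$$\sum_{u,w}KJ_{uw}\,G(w,y)\,[au,bz;\,a\nleftrightarrow b,\ b\leftrightarrow w].$$

Condition on the cluster of $a$ and apply (4) in its complement. This bounds the last bracket by $Q(au,bw)G(w,z)$. Adding the same estimate with $a$ and $b$ exchanged gives (3).

*Proof of Theorem 2.* Set $X_v=\sum_{a,b}\langle ab;0v\rangle$. The inequality $U\ge0$ gives a summable majorant for the finite-volume derivatives of $\chi$. By dominated convergence, (3) holds in infinite volume, $\chi$ is locally Lipschitz on $[0,K_c)$, and almost everywhere

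$$\chi'=\sum_vJ_vX_v .$$

Put $s=\chi'/\chi$ and $B=\sum_xG(x)^2$.

Sum (3) over $a,b$ with $(y,z)=(0,v)$. Since $\sum_wG(w)G(w-v)\le B$, we obtain $2\chi^2-X_v\le2\chi B+2K\chi'B$. Averaging with weights $J_v/D$ and dividing by $2\chi$ gives

$$\chi\le B+s\Big(\frac1{2D}+KB\Big). \tag{5}$$

The usual argument now bounds $B$ by reflection positivity. We bound it by $s$ itself. Sum (1) first over $a$, using the triangle inequality, and then over $b$:

$$X_v\ge\chi\sum_b|G(b-v)-G(b)|=\chi\,\|\nabla_vG\|_1 .$$

Lebowitz and Pfister [21] used an inequality of type (1) in a similar way to bound the surface tension. Here it gives

$$s\ge\sum_{i=1}^d\|\nabla_{v_i}G\|_1 .$$

The discrete Gagliardo–Nirenberg inequality states that $\|f\|_{d/(d-1)}\le\frac1{2d}\sum_i\|\nabla_if\|_1$ for summable $f$ on $\mathbb Z^d$. Apply it on each coset of the lattice generated by $v_1,\dots,v_d$, and add the results. With $\lambda=s/(2d)$, and using $0\le G\le1$, we find

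$$1\le B\le\sum_xG(x)^{d/(d-1)}\le\lambda^{d/(d-1)}=\lambda^{g-1}. \tag{6}$$

In particular $\lambda\ge1$. Since $D\ge d$ and $K<1/2$, inequalities (5) and (6) yield

$$\chi\le\lambda^{g-1}+\lambda+d\lambda^g\le2d\,\lambda^g .$$

Hence the positive function $(\chi/2d)^{-1/g}$ has derivative at most $-2d/g$. Integrating from $K$ to $K_c$ gives

$$\chi\le g\,(g/2d)^{g-1}(K_c-K)^{-g}.$$

The prefactor is $27/16$ for $d=2$ and at most $25/24$ for $d\ge3$. ∎

## IV. THE RING PROCESSOR

We return to finitely many integer couplings. Take a prime $N$ and a uniformly random vector $c\in\mathbb Z_N^d$. Define $\pi(x)=c\cdot x\bmod N$ and $\Gamma=\ker\pi$.

The *ring* has spins at the addresses $i\in\mathbb Z_N$. For each $i$ and $v$, a bond of strength $J_v$ joins $i$ to $i+\pi(v)$, so finding a neighbor takes one modular addition. As a multigraph, the ring is $\mathbb Z^d/\Gamma$, or $N$ disjoint copies of it if $c=0$. Its susceptibility is

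$$\chi_\pi=\langle M^2\rangle/N,\qquad M=\sum_i\sigma_i .$$

**Theorem 3.** *Let $K<K_c$. Then $\chi_\pi\le\chi$ for every $\pi$. If $N\ge2^{14}DR^2\chi^2$, then $\chi_\pi\ge\chi/2$ with probability at least $7/8$.*

For a cube $S$ centered at the origin, write

$$\varphi(S)=\sum_{u\in S,\,w\notin S}G(u)\,KJ_{uw}.$$

This tends to zero as $S$ grows, because $\chi$ is finite.

We need a covering inequality, known for tori [17] and for finite covers [22]. We include a proof of the form used here, which allows loops and multiple bonds.

**Lemma.** *Let $K<K_c$, let $\Gamma$ be a subgroup of finite index, and let $H$ be obtained from the lattice by deleting a $\Gamma$-periodic set of bonds. Then*

$$G_{H/\Gamma}(x,y)\le\sum_{u\in\Gamma}G_H(x,y+u).$$

*Proof.* Consider first a double cover of a finite graph. Each site $x$ has copies $x_1,x_2$, and each bond lifts to either a straight or a crossed pair. Let $P$ be the set of sites whose two spins agree. Its weight is $Z(P)\tilde Z(P^c)$. Here $Z$ is the Ising partition function with doubled couplings, and $\tilde Z$ also has the signs of the crossed bonds reversed. Moreover,

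$$\langle\sigma_{x_1}(\sigma_{y_1}+\sigma_{y_2})\rangle=2\,\mathbb E\,G_P(x,y),$$

where $G_P$ uses doubled couplings and increases with $P$.

If no bond is crossed, the left side is the correlation on the base graph. In that case the law of $P$ satisfies the FKG lattice condition, because $\log Z$ is supermodular by the Griffiths inequalities. Crossing bonds tilts this law by $\tilde Z(P^c)/Z(P^c)$. Reversing signs cannot increase the modulus of a bond correlation [19], so this factor increases with $P$. The FKG inequality now shows that the base correlation is at most the sum over its two lifts.

Iterate along a chain of index-two subgroups passing through the groups $2^k\Gamma$. This bounds $G_{H/\Gamma}(x,y)$ by the sum over the lifts of $y$ in $H/2^k\Gamma$.

Fix a cube $S$ with $\varphi=\varphi(S)<1$. For large $k$, each translate of $S$, together with its neighbors, embeds in this quotient. By (2), the largest row sum $\chi^*$ of its correlation matrix satisfies $\chi^*\le\chi+\varphi\chi^*$. By (2) again, the sum over lifts is at most

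$$\sum_{u\in\Gamma}G_H(x,y+u)+\frac{\varphi\chi}{1-\varphi}.$$

Let $S$ grow. ∎

*Proof of Theorem 3.* The upper bound follows by summing the Lemma over $y$ modulo $\Gamma$. The lower bound takes four steps.

*Step 1: expansion in connected graphs.* Put $t_e=\tanh KJ_e$. In the high-temperature expansion of $G(x)$, let $C$ be the connected component of the origin. Its set of odd vertices is $\{0\}\triangle\{x\}$, so $C$ determines $x$. Let $|C|$ be its number of vertices.

List all lattice bonds touching $C$ as $e_1,\dots,e_m$, and let $H_j$ be the lattice without $e_j,\dots,e_m$. Adding a bond $e$ to a graph $H$ multiplies the sum over even subgraphs by $1+t_eG_H(e)$, where $G_H(e)$ is the correlation of its endpoints. The total contribution of $C$ is therefore

$$w(C)=\prod_{e\in C}t_e\ \prod_{j=1}^m\big(1+t_{e_j}G_{H_j}(e_j)\big)^{-1}. \tag{7}$$

The high-temperature graph is the odd part of a random current. By (4), the graphs $C$ that contain a given site $y$ contribute at most $G(y)G(x-y)$ to $G(x)$. Hence

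$$\sum_Cw(C)=\chi,\qquad\sum_Cw(C)\,|C|\le\chi^2. \tag{8}$$

These formulas are first obtained in finite volume. The bound on the first moment is uniform, so they pass to the limit with finite $C$ only.

*Step 2: correlations around the ring.* Let $T(r)=\sum_{|x|>r}G(x)$. By (8), $T(nR)\le\chi^2/n$ for every integer $n\ge1$.

Consider the cubes $S_j=\{|x|\le jR\}$ for $0\le j<n$. Each site is the inner endpoint of a boundary bond for at most one $j$. Thus $\sum_j\varphi(S_j)\le2DK\chi\le D\chi$. Applying (2) to the cube with the smallest $\varphi$ gives

$$T(2nR)\le\frac{D\chi}n\,T(nR)\le\frac{D\chi^3}{n^2}.$$

Take $n=\lceil N/(4R)\rceil$. The assumption on $N$ gives $2nR<N-R$ and $T(2nR)\le\chi/N$.

Now put $W_v=\sum_{u\in\Gamma\setminus\{0\}}G(v+u)$. A vector outside $N\mathbb Z^d$ belongs to $\Gamma$ with probability $1/N$. The nonzero vectors of $N\mathbb Z^d$ contribute at most $T(2nR)$. Therefore

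$$\mathbb E\,W_v\le2\chi/N. \tag{9}$$

*Step 3: projection.* Suppose $\pi$ is injective on the vertices of $C$. Then $\pi C$ occurs in the same expansion for the ring, with some weight $w_\pi(\pi C)$. Paths from the origin lift uniquely, so different such $C$ have different images.

The bonds touching $\pi C$ are the images of $e_1,\dots,e_m$. If the images of $e_j,\dots,e_m$ are deleted from the ring, the preimage of what remains is a periodic subgraph of $H_j$. By the Lemma and the Griffiths inequalities, the correlation across $\pi e_j$ in the remaining graph is at most $G_{H_j}(e_j)+W_v$, where $v$ is the direction of $e_j$.

Each factor in the denominator of (7) thus grows by a factor of at most $1+t_{e_j}W_v$. A repeated image only removes a factor. Each vertex touches two bonds of direction $v$, and each has $t_e\le J_v/2$. Hence

$$w_\pi(\pi C)\ge w(C)\Big(1-|C|\sum_vJ_vW_v\Big). \tag{10}$$

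*Step 4: averaging.* By (8), the graphs with $|C|>32\chi$ have total weight at most $\chi/32$. Any other $C$ has diameter below $N$, so $\pi$ fails to be injective on it with probability at most $(32\chi)^2/(2N)$. By (9), (10) and $D\ge2$,

$$\frac{\mathbb E(\chi-\chi_\pi)}\chi\le\frac1{32}+\frac{512\chi^2}N+\frac{64D\chi^2}N\le\frac1{32}+\frac1{64}+\frac1{256}<\frac1{16}.$$

Since $\chi-\chi_\pi\ge0$, Markov's inequality completes the proof. ∎

We can now describe the processor. Replace each bond by $J_v$ parallel unit bonds and discard loops. As $N$ is prime, the ring is then either connected or has no bonds at all.

Put $p=1-e^{-2K}$. An update picks a uniformly random bond. It declares the bond open with probability $p$ if its ends are joined by other open bonds, and with probability $p/(2-p)$ otherwise. At the end, each open cluster receives an independent fair sign, and a counter records $M$.

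Feng, Guo and Zhang [14] prove the following. On a connected loopless multigraph with $n$ sites and $m$ bonds, this chain is within total variation distance $\eta$ of equilibrium after $\lceil2nm\ln(2m/\eta)\rceil$ updates, from any start. The bound does not depend on $p$. An update costs $O(\log^2n)$ amortized operations with dynamic connectivity [23].

The two probabilities can be stored as integer thresholds of logarithmic length, since rounding changes the output law by at most the number of updates times the rounding error. One sample with error $10^{-4}$ therefore costs $\tilde O(DN^2)$ integer operations.

*Proof of Theorem 1, general case.* Put $\delta=\varepsilon/2$ and $A=\lceil2\delta^{-g}\rceil$. Choose a prime $N$ between $2^{20}DR^2A^2$ and twice that number. A *test at $K$* is as follows.

1. Draw $\pi$.
2. Produce 100 independent samples of the ring, each with error at most $10^{-4}$.
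3. Answer "large" if the mean of $M^2/N$ is at least $2A$, and "small" otherwise.

The Lebowitz inequality gives $\langle M^4\rangle\le3\langle M^2\rangle^2$. Thus $M^2/N$ has mean $\chi_\pi$ and variance at most $2\chi_\pi^2$. Imperfect sampling changes the probability of either answer by at most $0.01$.

If $K\le K_c-\delta$, Theorems 2 and 3 give $\chi_\pi\le A$. By Chebyshev's inequality, "large" has probability at most $0.02+0.01$.

If $K\ge K_c$, take $K_*<K_c$ with $\chi(K_*)=8A$, which exists by continuity and divergence. By monotonicity in $K$ and Theorem 3, we have $\chi_\pi(K)\ge\chi_\pi(K_*)\ge4A$ with probability at least $7/8$. Hence "small" has probability at most $1/8+0.08+0.01<1/4$.

Start from $[K_-,K_+]=[0,1/2]$ and bisect $\lceil\log_2(1/\delta)\rceil$ times. At each midpoint take the majority of $O(\log(\alpha^{-1}\log\delta^{-1}))$ independent tests. Move $K_-$ to the midpoint on "small", and move $K_+$ there on "large".

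Either answer is harmless when the midpoint lies in $(K_c-\delta,K_c)$. So, with probability at least $1-\alpha$, the inequalities $K_-\le K_c\le K_++\delta$ hold throughout. Output $[K_-,K_++\delta]$, which has length at most $\varepsilon$. The total cost is $\tilde O(DN^2\log(1/\alpha))$, as claimed. ∎

## V. THE SIMPLE CUBIC ISING MODEL

For the model simulated by SPP-3, the infrared bound improves on (6). The exponent 2 below comes from the classical method [6,15]. We work out the constant because the algorithm needs it.

**Proposition.** *On the simple cubic lattice, if $K<K_c$ and $\chi(K)\ge10^4$, then*

$$K_c-K\le0.4/\sqrt{\chi(K)}.$$

*Proof.* Fisher's bound [5] gives $\chi\le(1+t)/(1-5t)$ for $t=\tanh K<1/5$. Thus $\chi(0.2)<100$, and so $K>0.2$.

Put $q_i=2\sin(k_i/2)$. The infrared bound [6] gives

$$0\le\hat G(k)\le\min\big(\chi,\ 1/(K\|q\|_2^2)\big).$$

Use $B=\int\hat G^2\,d^3k/(2\pi)^3$. The region $\|q\|_2>1$ contributes at most $G(0)/K=1/K$. In the remaining region, the Jacobian $d^3k/d^3q=\prod_i(1-q_i^2/4)^{-1/2}$ is at most $2/\sqrt3$. Therefore

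$$B\le\frac1K+\frac1{\sqrt3\,\pi^2}\int_0^\infty\min\Big(\chi,\frac1{Kr^2}\Big)^2r^2\,dr=\frac1K+\frac{4\sqrt\chi}{3\sqrt3\,\pi^2K^{3/2}}.$$

It follows that $KB\le1+0.175\sqrt\chi$. For $\chi\ge10^4$ this gives $B\le0.01\chi$ and $\frac16+KB\le0.187\sqrt\chi$. By (5), $s\ge5\sqrt\chi$. Thus $\chi^{-1/2}$ has derivative at most $-2.5$ from $K$ to $K_c$, and integration gives the claim. ∎

We may therefore take $A=\max(10^4,\lceil0.16\,\delta^{-2}\rceil)$ in Section IV. The ring then has $O(\varepsilon^{-4})$ spins and the cost is $\tilde O(\varepsilon^{-8}\log(1/\alpha))$. This completes the proof of Theorem 1.

The Lemma also applies to an ordinary periodic cube of any side $L$. Whenever its susceptibility $\chi_L=\langle M^2\rangle/L^3$ is at least $10^4$, we obtain, without extrapolation,

$$K_c\le K+0.4/\sqrt{\chi_L(K)}.$$

## VI. LATTICES WITH A LARGE UNIT CELL

Impurities are sometimes modeled by repeating a large cell periodically. We show that Theorem 1 is unlikely to extend to this setting with a cost polynomial in the size of the cell.

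Let #BIS be the problem of counting independent sets in a bipartite graph. No polynomial-time randomized approximation scheme for it is known [24]. We use the encoding of independent sets by a ferromagnet with opposing fields, as in Goldberg and Jerrum [25].

**Theorem 4.** *Suppose $K_c$ can be found within $\varepsilon$, with probability $3/4$, for every doubly periodic ferromagnet with integer couplings, in time polynomial in $1/\varepsilon$, the cell size and the total coupling per cell. Then #BIS has a fully polynomial randomized approximation scheme.*

*Proof.* Take a bipartite graph with $n$ vertices, $m$ edges, no isolated vertices and $I$ independent sets. Fix $\eta\in(0,1)$ and put $k=n+\lceil\ln(1/\eta)\rceil$.

Add two terminal spins $a,b$. For each edge $uw$, with $u$ on the left and $w$ on the right, include the interaction

$$k(\sigma_a\sigma_w+\sigma_w\sigma_u+\sigma_u\sigma_b).$$

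Let $\sigma_a=1$ and $\sigma_b=-1$. The expression in parentheses is $-3$ if $(\sigma_u,\sigma_w)=(1,-1)$, and is $1$ otherwise. The ground states therefore correspond to independent sets. If instead $\sigma_a=\sigma_b=1$, the ground state is unique. Hence

$$Z^{+-}=e^{Kkm}(I+\theta),\qquad Z^{++}=e^{3Kkm}(1+\theta'),$$

where $0\le\theta,\theta'\le2^ne^{-4Kk}\le\eta$ for $K\ge1/2$.

Replace every horizontal bond of the square lattice by this construction. Replace every vertical bond by a chain of $7km$ unit bonds. Summing over the added spins gives a rectangular Ising model with

$$e^{2K_1}=Z^{++}/Z^{+-},\qquad\tanh K_2=(\tanh K)^{7km}.$$

By Onsager's solution [26], it is ordered exactly when the increasing function $f(K)=2K_1+\ln\tanh K_2$ is positive. For $K\ge1/2$,

$$|f(K)-km\,h(K)+\ln I|\le\eta,\qquad h(K)=2K+7\ln\tanh K.$$

Since $h(1/2)<-4$, $h(2)>3$ and $0\le\ln I\le n\le km$, the zero $K_c$ of $f$ lies in $(1/2,2)$. On this interval $|h'|<14$. Knowing $K_c$ within $\eta/(14km)$ therefore gives $\ln I$ within $2\eta$. ∎

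## VII. CONCLUSIONS

1. The critical point of a finite-range Ising ferromagnet on a Bravais lattice can be computed in polynomial time with a proven confidence level.
2. The susceptibility exponent is at most $2+1/(d-1)$, with or without reflection positivity.
3. A ring with random offsets needs only about $\chi^2$ spins, in any dimension.
4. For general unit cells, an algorithm polynomial in the cell size would also approximate #BIS.
5. The advance is in the guarantee. No simulation was run and no new digits of $K_c$ are claimed. The proven cost is far too high to compete with the precision of [3,4].
6. Quenched random impurities and imperfect random number generators are not covered.

## REFERENCES

[1] L. N. Shchur, "Special Purpose Computers for Statistical Physics: achievements and lessons," arXiv preprint, July 2021.

[2] M. Aizenman, D. Barsky, R. Fernández, J. Stat. Phys. 47, 343 (1987).

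[3] H. Blöte, L. Shchur, A. Talapov, Int. J. Mod. Phys. C 10, 1137 (1999).

[4] A. Ferrenberg, J. Xu, D. Landau, Phys. Rev. E 97, 043301 (2018).

[5] M. Fisher, Phys. Rev. 162, 480 (1967).

[6] J. Fröhlich, B. Simon, T. Spencer, Commun. Math. Phys. 50, 79 (1976).

[7] Z. Qiu, arXiv:2611.31872.

[8] B. Simon, Commun. Math. Phys. 77, 111 (1980); E. Lieb, ibid. 77, 127 (1980); H. Duminil-Copin, V. Tassion, ibid. 343, 725 (2016).

[9] "An exact solution to the three-dimensional Ising model: the arithmetic construction," arXiv:2612.31314, Section 8.

[10] D. Cimasoni, H. Duminil-Copin, Electron. J. Probab. 18, no. 44 (2013).

[11] O. Häggström, in *In and Out of Equilibrium 2*, 321 (2008).

[12] O. Riordan, M. Walters, arXiv:math/0702232; N. Ball, arXiv:1312.0961.

[13] M. Jerrum, A. Sinclair, SIAM J. Comput. 22, 1087 (1993); D. Randall, D. Wilson, Proc. SODA (1999).

[14] W. Feng, H. Guo, Y. Zhang, arXiv:2609.26197.

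[15] M. Aizenman, R. Graham, Nucl. Phys. B 225, 261 (1983).

[16] A. Sakai, Commun. Math. Phys. 272, 283 (2007); H. Duminil-Copin, A. Markar, R. Panis, G. Slade, arXiv:2605.21438.

[17] Y. Liu, R. Panis, G. Slade, arXiv:2405.17353.

[18] J. Lebowitz, Commun. Math. Phys. 35, 87 (1974).

[19] J. Ginibre, Commun. Math. Phys. 16, 310 (1970).

[20] M. Aizenman, Commun. Math. Phys. 86, 1 (1982).

[21] J. Lebowitz, C.-E. Pfister, Phys. Rev. Lett. 46, 1031 (1981).

[22] Y. Watanabe, arXiv:2612.02542, Theorem 6.7.

[23] J. Holm, K. de Lichtenberg, M. Thorup, J. ACM 48, 723 (2001).

[24] M. Dyer, L. Goldberg, C. Greenhill, M. Jerrum, Algorithmica 38, 471 (2004).

[25] L. Goldberg, M. Jerrum, Combin. Probab. Comput. 16, 43 (2007).

[26] L. Onsager, Phys. Rev. 65, 117 (1944).
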